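\documentclass[letterpaper]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)},itemsep=1pt,topsep=3pt}

\newcounter{para}
\newcommand{\newpar}{\par\medskip\noindent\refstepcounter{para}\textbf{\thepara.}\ }

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Dch}{\check{D}}
\newcommand{\dst}{\Delta^{\ast}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fb}{\overline{F}{}}
\newcommand{\Flim}{F_{\mathrm{lim}}}
\newcommand{\Fblim}{\Fb_{\mathrm{lim}}}
\newcommand{\Fsh}{F_{\sharp}}
\newcommand{\Phinil}{\Phi_{\mathrm{nil}}}
\newcommand{\ddz}{\partial_z\partial_{\bar z}}
\newcommand{\norm}[1]{\lVert#1\rVert}
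\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\inner}[2]{\langle#1,#2\rangle}
\newcommand{\define}[1]{\textbf{#1}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Degenerating variations of Hodge structure\\ and the Schwarz lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Summary of the paper}

\newpar
This paper gives short proofs of the theorems that describe a polarized complex
variation of Hodge structure near a puncture. They go back to Schmid \cite{Sch73} when
the monodromy is quasi-unipotent. For arbitrary monodromy, a complete treatment is due
to Sabbah and Schnell \cite{SS22}. Their two main results are the Hodge norm estimates
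and the convergence of the rescaled period mapping, and the hardest step on the way is
the nilpotent orbit theorem. We prove all three in the same generality, with the same
exponential rate and with uniform constants. We also obtain the limiting mixed Hodge
structure and their version of the $\SL(2)$-orbit theorem.

\newpar
The proof rests on three observations. The first is that the nilpotent orbit theorem
follows from the proof of the Schwarz lemma. Take a vector in the Hodge bundle $F^p$ at
a point $t_0$ of the punctured disk, and extend it as a constant section of the
canonical extension. Modulo $F^p$, this section vanishes at $t_0$. If we divide by
$t-t_0$ and apply the maximum principle, we get an integrable bound for the derivative
of the untwisted period mapping.

The second is that, along a nilpotent orbit, the Hodge metric is a rational function of
$x=-\log\abs{t}$ which changes by a bounded factor when $x$ is replaced by $4x$. Any
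such family of metrics converges to a positive definite limit once each vector is
rescaled according to its order of growth.

The third is an identity saying that a sum of two squares is zero. It shows that, in
the limit, the logarithm of the monodromy and its adjoint generate a copy of
$\mathfrak{sl}_2$. This identifies the growth filtration with the monodromy weight
filtration, and it produces the limiting mixed Hodge structure at the same time.

\subsection{What is new?}

\newpar
The theorems are known, and the contribution is the proof. Sabbah and Schnell prove the
nilpotent orbit theorem by lifting the Higgs field with H\"ormander's $L^2$-estimates
and solving a Fuchsian differential equation; a further argument then makes the
constants uniform. Deng \cite{Den23} proves the extension statement, in any number of
variables, from $L^2$-estimates and Mochizuki's theory of acceptable bundles. Fujisawa
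\cite{Fuj22} proves it for unipotent monodromy from an extension theorem of
Ohsawa--Takegoshi type. The unipotent case is also rederived in
\cite[Prop.~2.4]{Pos26}, an argument that we have not compared in detail with ours. As
explained in \cite{SS22}, the results can moreover be extracted from Mochizuki's work
on harmonic bundles \cite{Moc07}.

Here no differential equation has to be solved. The analytic tools are Ahlfors' lemma
and one application of the maximum principle, which gives the extension, the rate and
the uniformity together. We also do without the model variations and the comparison
theorem that \cite{SS22} uses for the norm estimates, the reduction to irreducible
representations in the construction of the mixed Hodge structure, and Deligne's
splitting.

\newpar
Several ideas are borrowed. The bound for the Higgs field is the distance-decreasing
property of Griffiths and Schmid \cite{GS69}, and the proof that we include is
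Simpson's \cite{Sim90}. The plan of bounding and then integrating the derivative of
the untwisted period mapping is Schmid's \cite[\S8]{Sch73}. Correcting the curvature of
a metric by a power of $\abs{\log\abs t}$ comes from \cite{CG75,Sim88}. Sabbah and
Schnell already apply the maximum principle to such metrics, but they need the
extension theorem to check its hypothesis at the origin; for our section, that
hypothesis is automatic. Varying the logarithm of the monodromy is their idea as well.
Rationality along nilpotent orbits is exploited in \cite[\S9]{Sch73} and \cite{BKT20}.
Proposition~\ref{prop:sl2} is proved in \cite{SS22} with the help of the norm
estimates. Our direct proof starts, as theirs does, from the Hodge components of two
operators, and then uses a trace computation of a kind known from solvmanifolds
\cite[\S4]{Lau11}. Finally, \S\ref{par:formal} and \S\ref{par:offdiag} follow
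\cite{SS22} and are included for completeness.

\section{Overview of the results}

\subsection{Complex variations of Hodge structure}

\newpar
We use the conventions of \cite{SS22}. Let $V$ be a complex vector space of dimension
$r$ with a nondegenerate hermitian form $Q$, and let $G$ be the unitary group of $Q$. A
\define{polarized Hodge structure} of weight $n$ is a $Q$-orthogonal decomposition
$V=\bigoplus_{p+q=n}V^{p,q}$ for which
\[
  \inner{v}{w}_F=\sum_{p+q=n}(-1)^qQ(v^{p,q},w^{p,q})
\]
is positive definite. It is determined by the filtration
$F^p=\bigoplus_{i\ge p}V^{i,n-i}$. Those with given Hodge numbers form the
\define{period domain} $D$, an open $G$-orbit in a flag manifold $\Dch$. For $g\in G$
one has $\norm{gv}_{gF}=\norm{v}_F$. We write $X^\dagger$ for the adjoint of $X$ with
respect to $Q$, and $X^*$ for its adjoint with respect to a Hodge inner product. For
any filtration $F$, let $\Fb^q$ be the $Q$-orthogonal complement of $F^{n-q+1}$.

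\newpar
The left half-plane $\HH$ covers the punctured unit disk $\dst$ by $t=e^z$. Throughout,
\[
  z=-x+iy\quad\text{with } x>0.
\]
A \define{polarized variation of Hodge structure} on $\dst$, with space of
multi-valued flat sections $V$, amounts to an element $T\in G$ and a holomorphic
mapping $\Phi\colon\HH\to D$ such that $\Phi(z+2\pi i)=T\Phi(z)$, and such that
differentiation takes holomorphic sections of $\Phi^p$ to sections of $\Phi^{p-1}$. We
fix such a variation and abbreviate $\norm{v}_{\Phi(z)}$ to $\norm{v}_z$.

Let $T=T_se^{2\pi iN}$ be the Jordan decomposition, so that $T_s\in G$ and
$N^\dagger=N$. The eigenvalues of $T$ lie on the unit circle
(Lemma~\ref{lem:monodromy}). They cut it into arcs, and we let $2\pi\delta$ be the
length of the shortest one; thus $0<\delta\le1$. By $S$ we denote any semisimple
operator with $e^{2\pi iS}=T_s$ whose eigenvalues lie in a half-open real interval of
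length $1$. It is a polynomial in $T_s$, it satisfies $S^\dagger=S$, and any two of its
eigenvalues differ by at most $1-\delta$.

\subsection{The nilpotent orbit theorem}

\newpar
The formula $\Psi_S(e^z)=e^{-z(S+N)}\Phi(z)$ defines the \define{untwisted period
mapping} $\Psi_S\colon\dst\to\Dch$.

\begin{mainthm}[Nilpotent orbit theorem]\label{thm:orbit}\leavevmode
\begin{enumerate}
\item $\Psi_S$ extends holomorphically to $t=0$, and
  $(S+N)\Psi_S^p(0)\subseteq\Psi_S^{p-1}(0)$.
\item The limit $\Flim=\lim_{x\to\infty}e^{-zN}\Phi(z)$ exists in $\Dch$ and equals
  $\lim_{x\to\infty}e^{-xS}\Psi_S(0)$. It is fixed by $T_s$, and
  $N\Flim^p\subseteq\Flim^{p-1}$.
\item There are constants $C$, $x_0$ and $m$ such that, for $x\ge x_0$, the filtration
  $\Phinil(z)=e^{zN}\Flim$ lies in $D$ and
  \[
    d_D\bigl(\Phi(z),\Phinil(z)\bigr)\le Cx^me^{-\delta x}.
  \]
  Here $m$ depends only on $r$, while $C$ and $x_0$ depend only on $r$ and on the
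  minimal polynomial of $T$.
\end{enumerate}
\end{mainthm}

The $G$-invariant distance $d_D$ is recalled in \S\ref{par:metrics}.

\subsection{The Hodge norm estimates and the rescaled period mapping}

\newpar
The \define{monodromy weight filtration} $W$ is the unique finite increasing filtration
with $NW_k\subseteq W_{k-2}$ for which $N^k\colon\gr^W_k\to\gr^W_{-k}$ is bijective for
all $k\ge0$.

\begin{mainthm}[Hodge norm estimates]\label{thm:norm}
A vector $v$ lies in $W_k\setminus W_{k-1}$ if and only if $x^{-k}\norm{v}_z^2$ stays
between two positive constants as $x\to\infty$ with $y$ bounded.
\end{mainthm}

\newpar
A \define{splitting} of $W$ is a semisimple operator $H$ with integer eigenvalues whose
eigenspaces $V_k$ satisfy $W_k=V_k\oplus W_{k-1}$. Call it \define{compatible} if
$H^\dagger=-H$, $[H,N]=-2N$ and $[H,T_s]=0$. One obtains a compatible splitting by
applying the Jacobson--Morozov theorem to $iN$ in the Lie algebra of the centralizer of
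$T_s$ in $G$, which is a product of indefinite unitary groups.

\begin{mainthm}[Convergence of the rescaled period mapping]\label{thm:rescaled}
For every compatible splitting $H$, the limit
\[
  e^{-N}F_H=\lim_{x\to\infty}x^{H/2}e^{-iy(S+N)}\Phi(z)
\]
exists in $D$, uniformly in $y$. The filtration $F_H=\lim_{x\to\infty}x^{H/2}\Flim$ is
preserved by $H$ and $T_s$, and $NF_H^p\subseteq F_H^{p-1}$.
\end{mainthm}

\subsection{The limiting mixed Hodge structure and the Hodge metric}

\newpar
The argument for Theorems~\ref{thm:norm} and~\ref{thm:rescaled} also proves the next
result.

\begin{mainthm}[Limiting mixed Hodge structure]\label{thm:mhs}
The filtrations $\Flim$ and $\Fblim$ induce a Hodge structure of weight $n+k$ on
$\gr_k^W$. The operators $N$ and $T_s$ are morphisms of the resulting mixed Hodge
structure, of types $(-1,-1)$ and $(0,0)$. For $k\ge0$, the form $Q(\cdot,N^k\cdot)$
polarizes the kernel of $N^{k+1}\colon\gr_k^W\to\gr_{-k-2}^W$.
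\end{mainthm}

A compatible splitting identifies $\gr^W$ with $V$, and the filtration induced by
$\Flim$ with $F_H$. In the language of \cite{SS22}, it makes $V$ a polarized
$\mathfrak{sl}_2$-Hodge structure.

\newpar
Given a compatible splitting, the pair $H,N$ determines an action of $\mathfrak{sl}_2$
on $\End(V)$. Let $\mathcal E_k$ be the sum of the isotypical components of highest
weights $k,k-2,k-4,\dotsc$.

\begin{mainthm}[Cheap $\SL(2)$-orbit theorem]\label{thm:sl2}
There is a convergent series $g(u)=\id+\sum_{k\ge1}u^kg_k$ with $g_k\in\mathcal E_k$
such that, for small real $u\ne0$,
\[
  g(u)\in G\quad\text{and}\quad e^{-N}u^{-H}\Flim=g(u)^{-1}e^{-N}F_H.
\]
Moreover, for all $v,w\in V$ one has
$\inner{v}{w}_{\Phi(z)}=O\bigl(\min(\norm{v}_z^2,\norm{w}_z^2)\bigr)$ as $x\to\infty$
with $y$ bounded.
\end{mainthm}

\section{Period domains and period mappings}

This section collects standard facts, with proofs so that the dependence of the
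constants is visible.

\subsection{Consequences of homogeneity}

\newpar\label{par:metrics}
A point $o\in D$ gives a Hilbert--Schmidt norm on $\End(V)$, hence a quotient norm on
each tangent space $T_F\Dch=\End(V)/F^0\End(V)$, hence a distance $d_o$ on $\Dch$. An
orthonormal basis adapted to $F$ shows that the class of $X$ in $T_F\Dch$ has length at
most
\begin{equation}\label{eq:length}
  r\cdot\max\bigl\{\dist_o(Xv,F^p) : p\in\ZZ,\ v\in F^p,\ \norm{v}_o\le1\bigr\},
\end{equation}
where $\dist_o$ is the distance in $V$ for the norm $\norm{\cdot}_o$. An element
$g\in\GL(V)$ acts on tangent vectors by conjugation, and so
\begin{equation}\label{eq:distortion}
  d_{o'}(gF,gF')\le\norm{g}\,\norm{g^{-1}}\,d_o(F,F'),
\end{equation}
with operator norms taken for $g\colon(V,\norm{\cdot}_o)\to(V,\norm{\cdot}_{o'})$.
Measuring $T_oD$ with the norm belonging to $o$ itself gives a $G$-invariant metric on
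$D$. Its distance function is $d_D$; up to a constant factor, it is the one in
\cite{SS22}.

\newpar
Recall that a holomorphic section $s$ of a hermitian holomorphic bundle with curvature
$K\,dz\wedge d\bar z$ satisfies, away from its zeros,
\begin{equation}\label{eq:curvature}
  \ddz\log\norm{s}^2\ge-\inner{Ks}{s}/\norm{s}^2.
\end{equation}

\begin{lem}\label{lem:homogeneous}
There are constants $c,\eps>0$, depending only on $r$, with these properties.
\begin{enumerate}
\item For $F,F'\in D$ and $v\in V$, one has
  $\norm{v}_{F'}\le e^{c\,d_D(F,F')}\norm{v}_F$.
\item If $o\in D$ and $d_o(o,F)<\eps$, then $F\in D$ and $d_D(o,F)\le2d_o(o,F)$.
\item Give the bundle $V/\Phi^p$ the quotient of the Hodge metric. Its holomorphic
  sections satisfy $\ddz\log\norm{s}\ge-c\norm{\Phi'}^2$ away from their zeros, where
  $\Phi'$ is measured in the invariant metric.
\end{enumerate}
\end{lem}

\begin{proof}
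At one point of $D$, the differential of $F\mapsto\log\norm{v}_F$ is bounded uniformly
in $v\ne0$. By $G$-invariance the same bound holds everywhere, and (a) follows by
integration. For one $o$, assertion (b) holds because $D$ is open and the two metrics
agree at $o$; invariance gives it for all $o$. The hermitian bundle $V/F^p$ on $D$ is
$G$-homogeneous, so its curvature is bounded in the invariant metric. Pulling back by
$\Phi$ and using \eqref{eq:curvature} gives (c). These constants depend only on the
ordered list of nonzero Hodge numbers and the corresponding signs of $Q$. For given
$r$, there are finitely many such lists.
\end{proof}

\subsection{Bounds for the Higgs field and the monodromy}

\newpar
With respect to the Hodge decomposition, the trivial connection on $\HH\times V$ has
the form $d=\nabla+A\,dz+A^*d\bar z$. Here $\nabla$ preserves the decomposition and the
Hodge metric, and the \define{Higgs field} $A=A(z)$ maps $V^{p,q}$ to $V^{p-1,q+1}$. A
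holomorphic section $w$ of $\Phi^p$ satisfies $w'\equiv Aw$ modulo $\Phi^p$. Thus
$\Phi'$ is the class of $A$, and $\norm{\Phi'}$ is the Hilbert--Schmidt norm
$\norm{A}_z$.

\begin{lem}\label{lem:basic}
One has $\norm{\Phi'(z)}\le C_0/x$, where $C_0$ depends only on $r$.
\end{lem}

\begin{proof}
Sorting the equation $d^2=0$ by type shows that $A$ is holomorphic for $\nabla^{0,1}$,
and that $\nabla$ has curvature $[A^*,A]\,dz\wedge d\bar z$. Applying
\eqref{eq:curvature} to the section $A$ of the endomorphism bundle gives, where
$A\ne0$,
\[
  \ddz\log\norm{A}_z^2\ge\norm{[A^*,A]}_z^2\big/\norm{A}_z^2\ge\kappa\norm{A}_z^2.
\]
The constant $\kappa=\kappa(r)>0$ exists because the nilpotent matrices of norm one
form a compact set, and none of them is normal. Ahlfors' lemma \cite{Ahl38} says that a
smooth function $f\ge0$ on $\HH$ with $\ddz\log f\ge\kappa f$ on $\{f>0\}$ satisfies
$f\le1/(2\kappa x^2)$.
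\end{proof}

Let $\rho$ be the distance on $\HH$ defined by $\abs{dz}/x$. Together with
Lemma~\ref{lem:homogeneous}(a), we get a constant $c_1=c_1(r)$ such that
\begin{equation}\label{eq:compare}
  \norm{v}_{z'}\le e^{c_1\rho(z,z')}\norm{v}_z
  \quad\text{for all } v\in V \text{ and } z,z'\in\HH.
\end{equation}

\newpar
From now on, $C$ denotes constants that depend only on $r$ and on the minimal
polynomial of $T$. Let $P_\lambda$ be the projections onto the eigenspaces of $T_s$.

\begin{lem}\label{lem:monodromy}
The eigenvalues of $T$ have absolute value $1$. For $x\ge1$, the operator norms of
$P_\lambda$ and $N$ satisfy $\norm{P_\lambda}_z\le C$ and $\norm{N}_z\le C/x$.
\end{lem}

\begin{proof}
Since $\norm{T^kv}_z=\norm{v}_{z-2\pi ik}$, inequality \eqref{eq:compare} gives
$\norm{T^k}_z\le e^{4\pi c_1}$ for $\abs{k}\le2x$. As $x$ is arbitrary, every
eigenvalue satisfies $\abs{\lambda}^k\le e^{4\pi c_1}$ for all $k\in\ZZ$, so
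$\abs\lambda=1$. Each $P_\lambda$ is a polynomial in $T$ determined by the minimal
polynomial. This bounds $P_\lambda$, and hence all powers
$T_s^k=\sum\lambda^kP_\lambda$. For $k=\lceil x\rceil$, the unipotent operator
$U=T^kT_s^{-k}$ therefore has norm at most $C$, and the same goes for
$2\pi ikN=-\sum_{j=1}^r(\id-U)^j/j$.
\end{proof}

\section{The nilpotent orbit theorem}

\subsection{A Schwarz lemma for the Hodge bundles}

\newpar
In this section, $\norm{\cdot}$, $\dist$ and $d$ without subscript refer to the point
$\Phi(-1)\in D$. We work on the half-strip $\Sigma=\{x\ge1,\ \abs{y}\le2\pi\}$, and we
write $f\preceq g$ when $f\le Cx^mg$ with $m$ depending only on $r$. Let $\alpha$ be
the smallest eigenvalue of $S$, and put
\[
  R=S-\alpha\id+N.
\]
The eigenvalues of $R$ lie in $[0,1-\delta]$. So \eqref{eq:compare} and
Lemma~\ref{lem:monodromy} give, on $\Sigma$,
\begin{equation}\label{eq:crude}
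  \norm{v}\preceq\norm{v}_z\preceq\norm{v},\qquad
  \norm{e^{\pm zN}}\preceq1,\qquad
  \norm{e^{zR}}\preceq1,\qquad
  \norm{e^{-zR}}\preceq e^{(1-\delta)x}.
\end{equation}
All of Theorem~\ref{thm:orbit} comes from the following estimate.

\begin{prop}\label{prop:schwarz}
For $z\in\Sigma$ with $x\ge2$, and for $w\in\Phi^p(z)$, one has
\[
  \dist\bigl((A-R)w,\Phi^p(z)\bigr)\preceq e^{-x}\norm{e^{-zR}w}.
\]
\end{prop}

\begin{proof}
Call the given point $z_0$, and set $t_0=e^{z_0}$ and $v=e^{-z_0R}w$. Consider the
section
\[
  \sigma(z)=\frac{e^{zR}v \bmod\Phi^p(z)}{e^z-e^{z_0}}
\]
of $V/\Phi^p$. Because $e^{2\pi iR}=e^{-2\pi i\alpha}T$, the Hodge norm of the
numerator has period $2\pi i$. The numerator vanishes at $z_0$, hence on
$z_0+2\pi i\ZZ$. Therefore $\sigma$ is holomorphic on $\HH$, and $\norm{\sigma(z)}_z$
is a function of $t=e^z$. Subtracting from $e^{zR}v$ a local holomorphic section of
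$\Phi^p$ with value $w$ at $z_0$, we find
\begin{equation}\label{eq:value}
  \sigma(z_0)=t_0^{-1}\bigl(R-A(z_0)\bigr)w \bmod\Phi^p(z_0).
\end{equation}

We may assume that $\sigma\not\equiv0$. By Lemmas~\ref{lem:homogeneous}(c)
and~\ref{lem:basic}, and because $\ddz(-\log x)=1/(4x^2)$, the function
\[
  \varphi(t)=\log\norm{\sigma(z)}_z-b\log x
\]
is subharmonic on $\dst$ when $b=b(r)$ is large. After increasing $b$, we also have
$\norm{e^{zR}v}_z\le Cx^b\norm{v}$ on $\Sigma$ by \eqref{eq:crude}. Thus
\[
  e^{\varphi(t)}\le\frac{C\norm{v}}{\abs{t-t_0}}
  \quad\text{for } 0<\abs{t}\le e^{-1}.
\]
Since $t_0\ne0$, the function $\varphi$ is bounded above near the origin, and so it
extends subharmonically to the disk. The maximum principle on $\abs t\le e^{-1}$ now
gives
\[
  e^{\varphi(t_0)}\le\frac{C\norm{v}}{e^{-1}-e^{-2}}.
\]
In view of \eqref{eq:value} and the first inequality in \eqref{eq:crude}, this is the
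assertion.
\end{proof}

\subsection{Proof of the nilpotent orbit theorem}

\newpar
For $L=R$ and for $L=N$, let $f_L(z)=e^{-zL}\Phi(z)$. Its derivative is the class of
$e^{-zL}(A-L)e^{zL}$. We claim that, on the part of $\Sigma$ where $x\ge2$,
\begin{equation}\label{eq:derivative}
  \dist\bigl(e^{-zL}(A-L)e^{zL}v,\,f_L^p(z)\bigr)\preceq e^{-\delta x}\norm{v}
  \quad\text{for } v\in f_L^p(z).
\end{equation}
For $L=R$, apply the proposition to $w=e^{zR}v$ and use
$\norm{e^{-zR}}\preceq e^{(1-\delta)x}$.

For $L=N$, we average over the choices of $S$. Let $S_a$ be the choice with eigenvalues
in $[a,a+1)$. On the $e^{2\pi i\beta}$-eigenspace of $T_s$, the operator $S_a-a\id$ is
multiplication by the fractional part of $\beta-a$. Hence
$\int_0^1(S_a-a\id)\,da=\frac12\id$. Scalars preserve $\Phi^p(z)$, so the proposition
and \eqref{eq:crude} give, uniformly in $a$,
\[
  \dist\bigl((A-N-S_a+a\id)w,\Phi^p(z)\bigr)\preceq e^{-\delta x}\norm{w}
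  \quad\text{for } w\in\Phi^p(z).
\]
Integration over $a\in[0,1]$ yields the same bound for $(A-N)w$. Since
$\norm{e^{\pm zN}}\preceq1$, the claim follows.

\newpar
By \eqref{eq:derivative} and \eqref{eq:length}, the derivative of $f_L$ has length
$\preceq e^{-\delta x}$. So $f_L$ has a limit $F_L\in\Dch$ as $x\to\infty$ in $\Sigma$,
and
\begin{equation}\label{eq:rate}
  d\bigl(f_L(z),F_L\bigr)\preceq e^{-\delta x}.
\end{equation}
The operator $e^{-zL}Ae^{zL}$ maps $f_L^p(z)$ into $f_L^{p-1}(z)$. Thus
\eqref{eq:derivative} also shows that
$\dist(Lv,f_L^{p-1}(z))\preceq e^{-\delta x}\norm{v}$ for $v\in f_L^p(z)$, and in the
limit $LF_L^p\subseteq F_L^{p-1}$.

Now $f_R(z)=\Psi_S(e^z)$, because scalars act trivially on $\Dch$. Riemann's extension
theorem therefore gives Theorem~\ref{thm:orbit}(a).

\newpar
For (b), put $\Flim=F_N$. From $f_N(z+2\pi i)=T_sf_N(z)$ we get $T_s\Flim=\Flim$. The
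powers of $T_s$ are bounded, so the convergence is uniform in $y$. Next,
$f_N(-x)=e^{-xS}\Psi_S(e^{-x})$, and $d(\Psi_S(e^{-x}),\Psi_S(0))=O(e^{-x})$ by (a).
By \eqref{eq:distortion}, the operator $e^{-xS}$ stretches distances by
$O(e^{(1-\delta)x})$. Hence $e^{-xS}\Psi_S(0)$ tends to $\Flim$ as well.

For (c), apply $e^{zN}$ to \eqref{eq:rate}. By \eqref{eq:distortion} and
\eqref{eq:crude},
\[
  d_{\Phi(z)}\bigl(\Phi(z),\Phinil(z)\bigr)\le Cx^me^{-\delta x}
  \quad\text{for } z\in\Sigma \text{ with } x\ge2.
\]
Choose $x_0\ge2$ so that the right-hand side is less than $\eps$ for $x\ge x_0$. Then
Lemma~\ref{lem:homogeneous}(b) gives (c) on $\Sigma$. Under $z\mapsto z+2\pi i$, both
$\Phi$ and $\Phinil$ are multiplied by $T\in G$, so (c) holds for all $y$. This proves
Theorem~\ref{thm:orbit}.

\section{\texorpdfstring{\boldmath Constructing $\mathfrak{sl}_2$-Hodge structures}{Constructing sl2-Hodge structures}}

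\newpar
This section is pure linear algebra and does not involve the variation $\Phi$. Let
$H\in\End(V)$ be semisimple with integer eigenvalues and eigenspaces $V_k$, let
$N\in\End(V)$, and let $F$ be a decreasing filtration. Assume that
\begin{equation}\label{eq:data}
  H^\dagger=-H,\quad N^\dagger=N,\quad[H,N]=-2N,\quad
  HF^p\subseteq F^p,\quad NF^p\subseteq F^{p-1}.
\end{equation}
We do not assume that $H$ and $N$ belong to an $\mathfrak{sl}_2$-triple.

\begin{prop}\label{prop:sl2}
Suppose that $\Fsh=e^{-N}F$ defines a Hodge structure of weight $n$ polarized by $Q$,
and take adjoints with respect to its inner product.
\begin{enumerate}
\item One has $H^*=H$ and $[N^*,N]=H$. Thus $(N^*,H,N)$ is an
  $\mathfrak{sl}_2$-triple, and $N^k\colon V_k\to V_{-k}$ is bijective for $k\ge0$.
\item There are decompositions $V_k=\bigoplus_{i+j=n+k}I^{i,j}$ with
  $F^p=\bigoplus_{i\ge p}I^{i,j}$ and $\Fb^q=\bigoplus_{j\ge q}I^{i,j}$, for which $N$
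  and $N^*$ have types $(-1,-1)$ and $(1,1)$.
\item For $k\ge0$, the form $Q(\cdot,N^k\cdot)$ polarizes $V_k\cap\ker N^{k+1}$.
\end{enumerate}
\end{prop}

\subsection{A sum of two squares}

\newpar
Let $V=\bigoplus V^{p,q}$ be the Hodge decomposition of $\Fsh$. Say that an operator
$X$ has degree $j$ if it maps each $V^{p,q}$ to $V^{p+j,q-j}$; then
$X^*=(-1)^jX^\dagger$. The operator $N$ maps $\Fsh^p$ to $\Fsh^{p-1}$, and
$e^{-N}He^N=H-2N$ preserves $\Fsh$. Since $N^\dagger=N$ and $H^\dagger=-H$, it follows
that
\[
  N=A+B-A^*\quad\text{and}\quad H=2A+K+2A^*,
\]
where $A$ has degree $-1$, and where $B=B^*$ and $K=-K^*$ have degree $0$. Put
$Z=K-2B$. Then $H-2N=Z+4A^*$ is block triangular and conjugate to $H$, and so $Z$ has
real eigenvalues.

Set $M=[Z^*,Z]$. As $Z+Z^*=-4B$, the components of $[H-2N,N]=-2N$ in degrees $-1$ and
$0$ read
\[
  [Z,A]=-2A\quad\text{and}\quad M+16[A^*,A]=2(Z+Z^*).
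\]
Multiply the second equation by $M$ and take the trace. The right-hand side gives zero.
For the Hilbert--Schmidt inner product, $\ad Z^*$ is the adjoint of $\ad Z$, so that
\[
  \tr\bigl([A^*,A]M\bigr)=-\inner{[M,A]}{A}
  =\norm{[Z^*,A]}^2-\norm{[Z,A]}^2=\norm{[Z^*,A]+2A}^2.
\]
The last step uses $\inner{[Z^*,A]}{A}=\inner{A}{[Z,A]}=-2\norm{A}^2$. We arrive at
\[
  \norm{M}^2+16\,\norm{[Z^*,A]+2A}^2=0.
\]
Thus $Z$ is normal, and since its eigenvalues are real, it is self-adjoint. This means
that $K=0$ and $Z=-2B$, whence $[B,A]=A$ and $[B,A^*]=-A^*$. Consequently
$H=2(A+A^*)$ is self-adjoint, and $[N^*,N]=2[B,A-A^*]=H$. This proves (a).

\subsection{The Hodge decomposition and the polarization}

\newpar\label{par:Lambda}
Let $P$ act on $V^{p,q}$ as multiplication by $p$. The operator $J=P+B$ commutes with
$A$, $A^*$ and $B$, hence with $H$, $N$ and $N^*$. Define $\Lambda=J+\frac12H$. Then
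\begin{equation}\label{eq:conjugates}
  e^{-N}\Lambda e^N=P+2A^*\quad\text{and}\quad e^{-N}N^*e^N=N^*+H-N=4A^*.
\end{equation}
The operator $P+2A^*$ preserves $\Fsh$ and acts on $\Fsh^p/\Fsh^{p+1}$ as $p$.
Therefore $\Lambda$ is semisimple with integer eigenvalues, and $F^p$ is the sum of its
eigenspaces with eigenvalue at least $p$. Put
\[
  I^{i,j}=\ker(\Lambda-i\id)\cap V_{i+j-n}\qquad(i,j\in\ZZ).
\]
The types of $N$ and $N^*$ follow from $[\Lambda,N]=-N$ and $[\Lambda,N^*]=N^*$. The
adjoint $\Lambda^\dagger=\Lambda-H$ acts on $I^{i,j}$ as $n-j$, so $Q$ pairs $I^{i,j}$
only with $I^{n-j,n-i}$. This gives the formula for $\Fb$, and proves (b).

\newpar
It also shows that the decomposition of $V_k$ is orthogonal for $Q(\cdot,N^k\cdot)$. To
check positivity, take a nonzero $v\in I^{i,j}\subseteq V_k$ with $N^{k+1}v=0$, or
equivalently $N^*v=0$. By \eqref{eq:conjugates}, the vector $w=e^{-N}v$ satisfies
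$A^*w=0$ and $Pw=iw$. Thus $w\in V^{i,n-i}$, and
\[
  0<(-1)^{n-i}Q(w,w)=(-1)^{n-i}Q(v,e^{-2N}v)=\frac{2^k}{k!}(-1)^jQ(v,N^kv),
\]
because $Q$ pairs $V_k$ only with $V_{-k}$. This proves (c), and the proposition.

\section{The Hodge norm estimates and the limit}

\subsection{Rescaling by the order of growth}

\newpar
We return to the variation $\Phi$. For large $x$, let $h_x$ be the Hodge inner product
of $\Phinil(-x)=e^{-xN}\Flim$. By Theorem~\ref{thm:orbit}(c) and
Lemma~\ref{lem:homogeneous}(a), the ratio $h_x(v,v)/\norm{v}_{-x}^2$ tends to $1$,
uniformly in $v\ne0$. So \eqref{eq:compare} and Lemma~\ref{lem:monodromy} give, for
large $x$,
\begin{equation}\label{eq:doubling}
  h_{4x}(v,v)\le Ch_x(v,v)\quad\text{and}\quad h_x(Nv,Nv)\le Cx^{-2}h_x(v,v).
\end{equation}
Each $h_x(v,w)$ is a \emph{rational} function of $x$. Indeed, the $Q$-orthogonal
projection $\pi_p$ onto $e^{-xN}\Flim^p$ is rational by Cramer's rule, and
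$h_x(v,w)=\sum_p(-1)^{n-p}Q(\pi_pv-\pi_{p+1}v,w)$. In particular, for $v\ne0$ the
function $h_x(v,v)$ is asymptotic to a positive multiple of an integer power of $x$.
Hence
\[
  W'_k=\bigl\{v\in V : h_x(v,v)=O(x^k)\bigr\}
\]
is a finite increasing filtration. Let $H$ be \emph{any} splitting of $W'$, with
eigenspaces $V_k$.

\begin{lem}\label{lem:limit}
The inner products $\hat h_x(v,w)=h_x(x^{-H/2}v,x^{-H/2}w)$ converge, as $x\to\infty$,
to a positive definite inner product.
\end{lem}

\begin{proof}
For $v\in V_k$ and $w\in V_l$, the function $\hat h_x(v,w)=x^{-(k+l)/2}h_x(v,w)$ is
rational in $\sqrt x$, and it is bounded by the Cauchy--Schwarz inequality. So
$\hat h_x$ converges to a semidefinite form. By \eqref{eq:doubling},
\[
  \hat h_{4x}(2^Hv,2^Hv)=h_{4x}(x^{-H/2}v,x^{-H/2}v)\le C\hat h_x(v,v)
\]
for all $v\in V$, so the kernel of the limit is stable under $2^H$. If this kernel were
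nonzero, it would contain a nonzero vector $v$ of some $V_k$. Then $h_x(v,v)=o(x^k)$,
and rationality would give $v\in W'_{k-1}$, a contradiction.
\end{proof}

\newpar
We now move the rest of the data by $x^{H/2}$. Each object converges to the one that it
induces on $\gr^{W'}\cong V$.

First, $\abs{Q(v,w)}^2\le h_x(v,v)h_x(w,w)$ shows that $Q(W'_k,W'_l)=0$ for $k+l<0$.
So the forms $Q_x(v,w)=Q(x^{-H/2}v,x^{-H/2}w)$ converge to the form $Q_0$ that equals
$Q$ on $V_k\times V_{-k}$ and vanishes on the other products $V_k\times V_l$. Second,
$NW'_k\subseteq W'_{k-2}$ by \eqref{eq:doubling}. So $x^{H/2}(xN)x^{-H/2}$ converges to
the component $N_0$ of $N$ that maps each $V_k$ to $V_{k-2}$. Third, for any subspace
$U\subseteq V$, a basis of $U$ adapted to $W'$ shows that $x^{H/2}U$ converges to the
direct sum of the projections of $U\cap W'_k$ to $V_k$. In particular,
$F_H=\lim x^{H/2}\Flim$ exists. The data $Q_0,H,N_0,F_H$ satisfy \eqref{eq:data},
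since the relations for $Q$, $N$ and $\Flim$ pass to the associated graded.

The filtration $x^{H/2}e^{-xN}\Flim$ defines a Hodge structure polarized by $Q_x$, with
inner product $\hat h_x$, and it converges to $e^{-N_0}F_H$. Its $(p,q)$-subspace is
the $\hat h_x$-orthogonal complement of step $p+1$ of the filtration in step $p$. By
Lemma~\ref{lem:limit}, these subspaces converge to a decomposition of $V$. The identity
$Q_x(v,w)=\sum(-1)^q\hat h_x(v^{p,q},w^{p,q})$ persists in the limit. Therefore
\begin{equation}\label{eq:polarized}
  e^{-N_0}F_H\ \text{ defines a Hodge structure of weight $n$ polarized by } Q_0.
\end{equation}
In particular, $Q_0$ is nondegenerate, and Proposition~\ref{prop:sl2} applies to
$Q_0,H,N_0,F_H$.

\subsection{Proof of Theorems~\ref{thm:norm}, \ref{thm:rescaled} and~\ref{thm:mhs}}

\newpar
By Proposition~\ref{prop:sl2}(a), the map $N^k\colon\gr_k^{W'}\to\gr_{-k}^{W'}$ is
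bijective for every $k\ge0$. Hence $W'=W$. This is Theorem~\ref{thm:norm} for $y=0$,
and \eqref{eq:compare} extends it to bounded $y$.

\newpar
Since $W'=W$, we may take for $H$ any compatible splitting. Then $Q_0=Q$ and $N_0=N$,
so \eqref{eq:polarized} says that $e^{-N}F_H\in D$. The operator $T_s$ fixes $\Flim$
and commutes with $H$, so it fixes $F_H$. Because $S$ preserves $\Flim$, we have
\[
  x^{H/2}e^{-iy(S+N)}\Phinil(z)=x^{H/2}e^{-xN}\Flim=e^{-N}x^{H/2}\Flim
  \longrightarrow e^{-N}F_H.
\]
The operator $x^{H/2}e^{-iy(S+N)}$ lies in $G$ and preserves $d_D$. By
Theorem~\ref{thm:orbit}(c), the limit is unchanged if we replace $\Phinil$ by $\Phi$.
This proves Theorem~\ref{thm:rescaled}.

\newpar
For the same $H$, we have $x^{H/2}\in G$, and so $x^{H/2}\Fblim$ converges to $\Fb_H$.
Thus $F_H$ and $\Fb_H$ are the filtrations that $\Flim$ and $\Fblim$ induce on
$\gr^W\cong V$. Parts (b) and (c) of Proposition~\ref{prop:sl2} now give the Hodge
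structures and polarizations in Theorem~\ref{thm:mhs}. The operators $N$ and $T_s$ act
as required on $W$ and $\Flim$. They do so on $\Fblim$ too, because $N^\dagger=N$ and
$T_s\in G$. This proves Theorem~\ref{thm:mhs}.

\section{\texorpdfstring{\boldmath The cheap $\SL(2)$-orbit theorem}{The cheap SL(2)-orbit theorem}}

\newpar
Fix a compatible splitting $H$, put $\Fsh=e^{-N}F_H$, and take $P$, $J$ and $\Lambda$
from \S\ref{par:Lambda}. Let $\mathfrak q$ be the sum of the eigenspaces of
$\ad\Lambda$ with negative eigenvalue. The map $\gamma\mapsto\gamma F_H$ identifies the
unipotent group $\id+\mathfrak q$ with an open cell in $\Dch$. This cell is stable
under $u^{-H}$, which acts on $\gamma$ by conjugation. Since $u^{-H}\Flim\to F_H$ as
$u\to0^+$, we get $\Flim=\gamma F_H$ for some $\gamma\in\id+\mathfrak q$, and
\[
  \gamma(u)=u^{-H}\gamma u^H=\id+\sum_{k\ge1}u^k\gamma_k
  \quad\text{with } [H,\gamma_k]=-k\gamma_k.
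\]
The operator $\gamma^{-1}N\gamma-N$ maps $F_H^p$ into $F_H^{p-1}$, but it only has
components with $\ad\Lambda$-eigenvalue at most $-2$. So it is zero. Thus $\gamma_k$
commutes with $N$. As a lowest weight vector of weight $-k$, it lies in $\mathcal E_k$.
Moreover,
\[
  e^{-N}u^{-H}\Flim=\gamma(u)\Fsh.
\]

\newpar\label{par:formal}
It remains to replace $\gamma(u)$ by an element of $G$. For $X\in\End(V)$, let $X_-$ be
the sum of its components of negative degree with respect to $\Fsh$. The real-linear
map $X\mapsto X_--(X_-)^\dagger$ is a projection with kernel $\Fsh^0\End(V)$, onto a
subspace $\mathfrak m$ of the Lie algebra of $G$. It preserves each $\mathcal E_k$.
Indeed, $\mathcal E_k$ is stable under $\dagger$, because $\dagger$ preserves the span
of $H$, $N$ and $N^*$. It is stable under $\ad P$, because $P=J-\frac12(N+N^*)$ and $J$
commutes with $\mathfrak{sl}_2$.

By the inverse function theorem, $\gamma(u)=e^{\beta(u)}e^{\eta(u)}$ for small real
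$u$, where $\beta$ and $\eta$ are real-analytic, vanish at $0$, and take values in
$\mathfrak m$ and $\Fsh^0\End(V)$. In terms of Taylor coefficients,
$\beta_k+\eta_k-\gamma_k$ is a linear combination of products of earlier coefficients
$\beta_j,\eta_j$ whose indices add up to $k$. The Clebsch--Gordan formula gives
$\mathcal E_j\mathcal E_l\subseteq\mathcal E_{j+l}$, so $\beta_k,\eta_k\in\mathcal E_k$
by induction. The series $g(u)=e^{-\beta(u)}$ has the properties in
Theorem~\ref{thm:sl2}.

\newpar\label{par:offdiag}
Finally, the spaces $V_k$ are orthogonal for the inner product of $\Fsh$, because
$H^*=H$. An element of $\mathcal E_j$ changes weights by at most $j$. For $v\in V_k$,
$w\in V_l$ and $u=x^{-1/2}$, we therefore have
\[
  h_x(v,w)=x^{(k+l)/2}\inner{g(u)v}{g(u)w}_{\Fsh}
  =x^{(k+l)/2}\,O\bigl(u^{\abs{k-l}}\bigr)=O\bigl(x^{\min(k,l)}\bigr).
\]
The last bound extends by linearity to $v\in W_k$ and $w\in W_l$. For bounded $y$, it
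also holds for the inner product of $\Phinil(z)=e^{iyN}\Phinil(-x)$, since
$e^{iyN}\in G$ preserves $W$. By Theorem~\ref{thm:orbit}(c) and
Lemma~\ref{lem:homogeneous}(a), passing from $\Phinil(z)$ to $\Phi(z)$ causes an
exponentially small error. Together with Theorem~\ref{thm:norm}, this completes the
proof of Theorem~\ref{thm:sl2}.

\end{document}
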